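\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dirichlet approximation and the pole of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the simultaneous approximation theorem for Dirichlet polynomials of Aron, Bayart, Gauthier, Maestre and Nestoridis. One contour integral around the pole of the Riemann zeta function replaces all the estimates for entire functions of exponential type. We deduce their theorem on universal Dirichlet series and their Dirichlet version of Mergelyan's theorem.
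\end{abstract}

\maketitle

\section{Introduction}

By Mergelyan's theorem, a polynomial can be nearly zero on a closed disc while it approximates a prescribed function on a disjoint compact set with connected complement. This simultaneous approximation lies behind the existence of universal Taylor series \cite{Ne}. The analogue for Dirichlet polynomials was obtained by Bayart \cite{Ba} for a restricted class of compact sets, and in general by Aron, Bayart, Gauthier, Maestre and Nestoridis \cite[Theorem 3.1]{ABGMN}. It is the central theorem of \cite{ABGMN}, on which the universality, Mergelyan and Runge type results of that paper rest.

Our purpose is to prove this theorem in a simpler way. As in the earlier proofs, duality leads to a measure $\mu$ for which the numbers $\int n^{-s}\,d\mu(s)$ are small. Those proofs go on to study the Laplace transform of $\mu$ between the points $\log n$. We use these numbers instead as the coefficients of a Dirichlet series. Its sum is $\int\zeta(1+s-z)\,d\mu(s)$, and Cauchy's theorem then shows that $\mu$ annihilates all polynomials.

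Section 2 contains the notation and the two classical theorems that we quote. In Section 3 we prove the approximation theorem and deduce the existence of universal Dirichlet series. In Section 4 we record the Mergelyan type consequence. The results about the closure of the Dirichlet polynomials on a half plane, in Section 2 of \cite{ABGMN}, are independent of this material and are not treated here.

\section{Background review}

For a compact set $K\subset\C$, let $A(K)$ be the Banach space of continuous functions on $K$ that are holomorphic in its interior, with the supremum norm $\|\cdot\|_{C(K)}$. A Dirichlet polynomial is a finite sum $\sum_{n=1}^N a_nn^{-s}$. For $\sigma\in\R$, let $\ell_\sigma$ be the Banach space of Dirichlet series for which
$$
\Big\|\sum_{n\ge1}a_nn^{-s}\Big\|_\sigma=\sum_{n\ge1}|a_n|n^{-\sigma}<\infty .
$$
The Dirichlet polynomials are dense in $\ell_\sigma$. The series that converge absolutely on $\C_+=\{\Re s>0\}$ form the separable Fr\'echet space $D_a(\C_+)=\bigcap_{\sigma>0}\ell_\sigma$. The balls of the norms $\|\cdot\|_\sigma$, $\sigma>0$, are a base for its topology.

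Besides basic functional analysis and Cauchy theory, we use the following two facts.

\begin{theorem}[Mergelyan; see {\cite[Theorem 20.5]{Ru}}]\label{mergelyan}
If $K\subset\C$ is compact and $\C\setminus K$ is connected, then the polynomials are dense in $A(K)$.
\end{theorem}

\begin{theorem}[Riemann; see {\cite[Chapter II]{Ti}}]\label{riemann}
The function $\zeta(w)=\sum_{n\ge1}n^{-w}$, $\Re w>1$, extends holomorphically to $\C\setminus\{1\}$ and has a simple pole with residue $1$ at $w=1$.
\end{theorem}

The first cannot be avoided: Dirichlet polynomials are entire, so the theorem we are going to prove implies it. The second is elementary. Indeed, $m$ integrations by parts (the Euler--Maclaurin formula) give
$$
\zeta(w)=\frac1{w-1}+q_m(w)-\binom{w+m-1}{m}\int_1^\infty B_m(\{t\})\,t^{-w-m}\,dt ,
$$
where $q_m$ is a polynomial, $B_m$ is the Bernoulli polynomial and $\{t\}$ is the fractional part of $t$. The integral is holomorphic for $\Re w>1-m$. We need nothing about the growth or the zeros of $\zeta$.

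\section{Universal Dirichlet series}

For $\sigma>0$, $K\subset\{\Re s\le0\}$ and $f\in D_a(\C_+)$, the next statement is \cite[Theorem 3.1]{ABGMN}. We allow $K$ to lie anywhere to the left of the line $\Re s=\sigma$, as in \cite[Remark 3.5]{ABGMN}.

\begin{theorem}\label{main}
Fix $\sigma\in\R$ and a compact set $K\subset\{\Re s<\sigma\}$ whose complement is connected. For all $g\in A(K)$, $f\in\ell_\sigma$ and $\e>0$, some Dirichlet polynomial $h$ satisfies both
$$
\|h-g\|_{C(K)}<\e\qquad\text{and}\qquad\|h-f\|_\sigma<\e .
$$
\end{theorem}

The proof in \cite{ABGMN} adapts a method of Bagchi \cite{Bag}. It combines a lower bound for the growth of Laplace transforms \cite[Lemma 11.15]{BM}, a local lower bound for entire functions of exponential type \cite[Lemma 7.2.7]{QQ}, a count of the points $\log n$ in short intervals, and a density criterion for sums with bounded coefficients \cite[Lemma 11.11]{BM}. Recently Mouze \cite[Theorem 2.4]{Mo} proved the theorem for all frequencies with $\lambda_{n+1}-\lambda_n\to0$, a generality that we do not claim. He keeps the first of these ingredients and replaces the others by Lagrange interpolation estimates and the bipolar theorem. From these proofs we retain only the passage to a measure. The rest is done by the following lemma.

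\begin{lemma}\label{key}
Let $\mu$ be a complex measure on a compact subset $K$ of $H=\{z:\Re z<\sigma\}$, and put $c_n=\int_K n^{-s}\,d\mu(s)$. If the series $\sum_{n\ge1}c_nn^{z-1}$ converges absolutely on $H$, then $\int_K p\,d\mu=0$ for every polynomial $p$.
\end{lemma}

\begin{proof}
Choose a closed rectangle $Q$ with $K\subset Q\subset H$, and let $\Gamma\subset H\setminus Q$ be the positively oriented boundary of a slightly larger rectangle. We claim that
\begin{equation}\label{identity}
F(z):=\sum_{n\ge1}c_nn^{z-1}=\int_K\zeta(1+s-z)\,d\mu(s),\qquad z\in H\setminus Q .
\end{equation}
The left side is holomorphic on $H$, and the right side is holomorphic off $K$ by Theorem \ref{riemann}. If $\Re z<\min_{s\in Q}\Re s$, then the series $\zeta(1+s-z)=\sum_n n^{-s}n^{z-1}$ converges uniformly for $s\in K$, and termwise integration gives \eqref{identity}. Since $H\setminus Q$ is connected, the claim follows.

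For $s\in K$, the only singularity of $z\mapsto\zeta(1+s-z)$ is a simple pole at $z=s$, with residue $-1$. As $F$ is holomorphic on $H$, the theorems of Cauchy and Fubini yield
$$
0=\int_\Gamma p(z)F(z)\,dz=\int_K\int_\Gamma p(z)\,\zeta(1+s-z)\,dz\,d\mu(s)=-2\pi i\int_K p\,d\mu . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that the pairs $(h|_K,h)$, with $h$ a Dirichlet polynomial, are dense in $A(K)\times\ell_\sigma$. By the Hahn--Banach theorem, it suffices to prove that functionals $\phi\in A(K)^*$ and $\psi\in\ell_\sigma^*$ satisfying
$$
\phi(n^{-s})+\psi(n^{-s})=0\qquad(n\ge1)
$$
are both zero. Extend $\phi$ to $C(K)$ and represent it by a measure $\mu$. Then $|c_n|=|\psi(n^{-s})|\le\|\psi\|\,n^{-\sigma}$, so Lemma \ref{key} applies and $\phi$ vanishes on the polynomials. Hence $\phi=0$ by Theorem \ref{mergelyan}. Now $\psi(n^{-s})=0$ for all $n$, and so $\psi=0$.
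\end{proof}

\begin{remark}
The ingredients of Lemma \ref{key} have precedents. The plan is that of the duality proof of Runge's theorem \cite[Theorem 13.6]{Ru}, with $\zeta(1+s-z)$ in place of the Cauchy kernel. Gauthier and Tarkhanov used the pole of a zeta function in this role to approximate holomorphic functions by linear combinations of translates; see \cite{GT1} and \cite[Section 4]{GT2}. Formula \eqref{identity} is a case of the classical Cram\'er--P\'olya composition formula for Dirichlet series (see \cite{Be}). What we add is the observation that $\|\cdot\|_\sigma$-continuity of $\phi$ continues the integral in \eqref{identity} holomorphically across $K$, and that this alone proves Theorem \ref{main}.
\end{remark}

\begin{remark}
The argument of \cite{ABGMN} also bounds the individual coefficients, and so does ours. Given $N$, replace $\ell_\sigma$ by the space of series $\sum_{n\ge N}a_nn^{-s}$ with $a_nn^{1-\sigma}\to0$, normed by $\sup_n|a_n|n^{1-\sigma}$. Duality now gives $\sum_{n\ge N}|c_n|n^{\sigma-1}<\infty$, so Lemma \ref{key} still applies. Thus, for $K$ as in Theorem \ref{main}, the finite sums $\sum_{n\ge N}a_nn^{-s}$ with $|a_n|\le\e n^{\sigma-1}$ are dense in $A(K)$.
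\end{remark}

We next recover \cite[Theorem 3.6]{ABGMN}. The deduction is the standard one (see \cite{Ba,BGNP}, and \cite{Ber} for the dense subspace), and we include it for completeness. Write $S_ND$ for the $N$th partial sum of a Dirichlet series $D$. Call $D\in D_a(\C_+)$ \emph{universal} if for each entire function $g$ there are integers $\lambda_1<\lambda_2<\cdots$ such that, for all $l\ge0$,
$$
(S_{\lambda_j}D)^{(l)}\longrightarrow g^{(l)}\quad\text{uniformly on compact subsets of }\{\Re s\le0\}.
$$

\begin{theorem}\label{universal}
The universal series form a dense $G_\delta$ subset of $D_a(\C_+)$. Moreover, $D_a(\C_+)$ has a dense vector subspace all of whose nonzero elements are universal.
\end{theorem}

\begin{proof}
Let $L_m=\{-m\le\Re s\le0,\ |\Im s|\le m\}$, and for $u$ entire set $\nu_m(u)=\max_{0\le l\le m}\|u^{(l)}\|_{C(L_m)}$. These seminorms increase with $m$, and the convergence above is convergence in each of them. For an infinite set $M\subset\N$, let $U(M)$ consist of the series that are universal with all $\lambda_j$ taken in $M$. List the polynomials with coefficients in $\Q+i\Q$ as $(g_k)$. Then
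$$
U(M)=\bigcap_{k,m\ge1}V_{k,m},\qquad
V_{k,m}=\bigcup_{N\in M,\ N\ge m}\Big\{D:\nu_m(S_ND-g_k)<\frac1m\Big\}.
$$
One inclusion is clear. For the other, let $D$ lie in every $V_{k,m}$, let $g$ be entire, and set $\lambda_0=0$. Given $\lambda_{j-1}$, put $m=\lambda_{j-1}+1\ge j$ and choose $k$ with $\nu_m(g-g_k)<1/m$. Since $D\in V_{k,m}$, some $\lambda_j\ge m$ in $M$ satisfies $\nu_j(S_{\lambda_j}D-g)<2/m\le2/j$, as required.

Each $V_{k,m}$ is open, because the coefficients of $D$ depend continuously on $D$. To see that it is dense, fix $f\in D_a(\C_+)$ and $\sigma,\e>0$. Take a closed rectangle $K\subset\{\Re s<\sigma\}$ with $L_m$ in its interior. Theorem \ref{main} and Cauchy's estimates give a Dirichlet polynomial $h$ with $\|h-f\|_\sigma<\e$ and $\nu_m(h-g_k)<1/m$. As $S_Nh=h$ for large $N$, we have $h\in V_{k,m}$. By Baire's theorem every $U(M)$ is a dense $G_\delta$, and $M=\N$ gives the first assertion.

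Now let $(O_j)_{j\ge1}$ be a base of nonempty open sets of $D_a(\C_+)$, and set $M_0=\N$. Choose successively $D_j\in O_j\cap U(M_{j-1})$ and an infinite set $M_j\subset M_{j-1}$ along which $S_ND_j\to0$ in every $\nu_m$. The span of the $D_j$ is dense, and a nonzero element of it has the form $D=t_1D_1+\dots+t_jD_j$ with $t_j\ne0$. Given an entire function $g$, take an increasing sequence in $M_{j-1}$ along which $S_ND_j\to g/t_j$. Along the same sequence $S_ND_i\to0$ for $i<j$, and hence $S_ND\to g$.
\end{proof}

By Theorem \ref{mergelyan}, the partial sums of a universal series are dense in $A(K)$ for every compact $K\subset\{\Re s\le0\}$ with connected complement.

\section{A Mergelyan type theorem for Dirichlet polynomials}

Finally, we obtain \cite[Lemma 4.1]{ABGMN}.

\begin{corollary}\label{cor}
The Dirichlet polynomials are dense in $A(K)$ whenever $K\subset\C$ is compact and $\C\setminus K$ is connected.
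\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $f=0$ and any $\sigma>\max_{s\in K}\Re s$.
\end{proof}

The Runge, Vitushkin and chordal approximation theorems in Sections 4 and 5 of \cite{ABGMN} use Theorem \ref{main} only through this corollary. Their proofs therefore no longer need any estimate for entire functions of exponential type.

\end{document}
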